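\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}

\title{Optimal Online Algorithms for Integral Matchings at Maximum Degree Three\\ and the Separation of Arrival Models at Maximum Degree Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online maximum cardinality matching in graphs of low degree. For maximum degree three, the best competitive ratio for fractional matchings is $c=4/(9-\sqrt5)\approx0.5914$, under both edge arrivals and vertex arrivals. Pashkovich and Snow, who proved that this ratio is attainable, asked whether it is attainable by integral algorithms in bipartite graphs, at which degree the two arrival models separate, and whether bipartiteness ever helps fractional algorithms. We answer all three questions. We give randomized integral algorithms with the optimal ratio $c$ for edge arrivals in bipartite graphs and for vertex arrivals in general graphs. Thus an integrality gap at degree three requires both edge arrivals and odd cycles, and in that case we place the best ratio between $4/7$ and $(15-\sqrt5)/22\approx0.5802$. For fractional matchings, the arrival models first separate at degree four, where the ratio is at least $0.56$ for vertex arrivals and less than $0.5577$ for edge arrivals. Bipartiteness does not help fractional algorithms at any degree.
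\end{abstract}

\section{Introduction}

Online matching algorithms are usually designed in two steps. One first finds a good fractional algorithm, and then tries to round its output online. The second step can fail, because earlier random decisions may leave the endpoints of a new edge free in different outcomes. It is a basic problem to understand when this obstacle lowers the best competitive ratio, and how the answer depends on the way the graph is revealed.

In the \emph{edge arrival model}, edges appear one by one. In the \emph{vertex arrival model}, vertices appear one by one, each with its edges to earlier vertices. In both models, an algorithm decides on an edge as soon as it appears. An integral algorithm accepts or rejects the edge, possibly at random, and maintains a matching. A fractional algorithm gives the edge a nonnegative value, so that the \emph{load} of each vertex, i.e.\ the total value of its edges, is at most one. The algorithm is \emph{$\gamma$-competitive} if its expected value is at least $\gamma\,\nu(G)$ on every input $G$, where $\nu(G)$ is the size of a maximum matching. Graphs are simple, the input is fixed in advance, and the algorithm knows the degree bound but not the length of the input. An algorithm for edge arrivals also works for vertex arrivals, and the acceptance probabilities of an integral algorithm form a fractional algorithm.

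Buchbinder, Segev, and Tkach~\cite{BST} showed that for maximum degree two the best ratio is $2/3$ in all these settings. For maximum degree three, they proved the upper bound
\[
c:=\frac{4}{9-\sqrt5}\approx0.5914,
\]
which holds even for fractional algorithms on trees under vertex arrivals. Pashkovich and Snow~\cite{PS} matched it with a fractional algorithm for edge arrivals. They also showed that integral algorithms cannot exceed $0.58065$ under edge arrivals in general graphs of maximum degree three. They left three main questions open.
\begin{enumerate}
\item Can integral algorithms attain $c$ on bipartite graphs of maximum degree three?
\item What is the smallest degree bound at which the two arrival models have different fractional ratios?
\item Is there a degree bound at which bipartite and general graphs have different fractional ratios?
\end{enumerate}

\subsection{Our Results}

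The answer to the first question is yes. We give a $c$-competitive integral algorithm for edge arrivals in bipartite graphs of maximum degree three (Theorem~\ref{thm:bip}). The best earlier integral guarantee that we know of is $4/7$, and it applies only to forests~\cite{BGPZ}. We also give a $c$-competitive integral algorithm for vertex arrivals in general graphs of maximum degree three (Theorem~\ref{thm:v3}). Both algorithms are optimal. Hence, of the eight settings in Table~\ref{tab:results}, exactly one has a ratio below $c$. We do not determine the ratio in that setting, but we confine it to an interval of length less than $0.009$ (Theorem~\ref{thm:gen}).

\begin{table}[h]
\centering
\caption{Best competitive ratios for maximum degree three. The upper bound $c$ is from~\cite{BST}, the fractional algorithm is from~\cite{PS}, and the last two columns are proved here.}\label{tab:results}
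\begin{tabular}{lcccc}
\toprule
&\multicolumn{2}{c}{fractional}&\multicolumn{2}{c}{integral}\\
&bipartite&general&bipartite&general\\
\midrule
vertex arrivals&$c$&$c$&$c$&$c$\\
edge arrivals&$c$&$c$&$c$&in $[4/7,\ (15-\sqrt5)/22]$\\
\bottomrule
\end{tabular}
\end{table}

The answer to the second question is four. At maximum degree four, we give a $0.56$-competitive fractional algorithm for vertex arrivals (Theorem~\ref{thm:v4}), and we prove the upper bound $208/373<0.5577$ for edge arrivals (Theorem~\ref{thm:e4}). The previous upper bounds at this degree were $0.58884$~\cite{PS} and $4/7$~\cite{BGPZ}.

The answer to the third question is no, for a simple reason (Lemma~\ref{lem:cover}). Together with Theorem~\ref{thm:bip}, this also gives a short new proof of the main theorem of~\cite{PS}.

\subsection{Related Work}

For one-sided vertex arrivals in bipartite graphs, Karp, Vazirani, and Vazirani~\cite{KVV} obtained the optimal ratio $1-1/e$. For the vertex arrival model considered here, Wang and Wong~\cite{WW} gave a fractional algorithm with ratio about $0.526$, and Tang~\cite{Tang} proved it optimal. Gamlath et al.~\cite{GKMSW} gave an integral algorithm that beats $1/2$ in this model.

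For edge arrivals without a degree bound, the best ratio is $1/2$~\cite{GKMSW}. Wajc~\cite{Wajc} showed that the fractional ratio on $n$ vertices is $1/2+\Theta(1/n)$. On forests, Bosek, Gutowski, Putra, and Zych-Pawlewicz~\cite{BGPZ} proved that the best ratio is $4/7$, both for fractional and for integral algorithms. Their upper bound holds for trees of maximum degree four under vertex arrivals, so it does not distinguish the two models.

Buchbinder, Naor, and Wajc~\cite{BNW} studied which fractional algorithms can be rounded without loss under one-sided arrivals. In that model, Bhangale, Chakraborty, and Harsha~\cite{BCH} found a gap between integral and fractional ratios when the online vertices have degree two. Thus bipartiteness alone does not rule out such a gap. The rounding arguments for forests in~\cite{JZ,BGPZ} use the fact that an arriving edge connects two independent components, which fails in the presence of cycles. See~\cite{HTW} for a survey.

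\subsection{Our Techniques}

For edge arrivals, we select a subgraph of maximum degree two, called the core, and simulate a randomized algorithm on it. All other edges are taken greedily and are hidden from the simulation. A counting argument reduces the analysis to the probability that two given vertices are both left free by the simulation. In bipartite graphs, we bound this probability using negative association~\cite{JP}. The values on the paths of the core are those forced by the hard instance of~\cite{BST}, and our edge types are a variant of the path edges, spokes, and bridges of~\cite{PS}.

For vertex arrivals, we use the threshold rule of Wang and Wong~\cite{WW}, with load bounds that depend on the current degree. At degree three, we choose the threshold so that the one-sample rounding from~\cite{GKMSW} loses nothing.

For the upper bound at degree four, we compose adversary strategies whose gains are affine in the loads. Recursive adversaries also appear in~\cite{Tang}, and growing trees are used in~\cite{BST,BGPZ}. Our adversary alternates between growing trees and connecting their leaves in pairs.

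\section{Our Algorithm}

In this section and the next two, edges arrive one by one and the maximum degree is three. We first describe the part of the algorithm that does not depend on bipartiteness.

\subsection{Edge Types}

An arriving edge is a \emph{core edge} if each of its endpoints is incident to at most one earlier core edge. Otherwise it is a \emph{spoke}. The \emph{core degree} of a vertex is the number of core edges incident to it. The core edges form disjoint paths and cycles, and they come in three types:
\begin{itemize}
\item a \emph{root} arrives between two vertices of core degree zero;
\item an \emph{extension} arrives between vertices of core degrees one and zero;
\item a \emph{join} arrives between two vertices of core degree one.
\end{itemize}
Every spoke has an endpoint of core degree two when it arrives. We fix one such endpoint and call it the \emph{source}. The other endpoint is the \emph{target}. All these notions depend only on the input.

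\begin{observation}\label{obs:types}
A spoke is the third and last edge at its source, so no vertex is both a source and a target. A join is the last core edge at both of its endpoints, so the joins are pairwise disjoint.
\end{observation}

\subsection{Completing a Matching of the Core}

A \emph{core algorithm} is an online algorithm that sees only the core edges and maintains a matching $K$ among them. We call a vertex \emph{free} if $K$ does not cover it. The \emph{completion} of a core algorithm simulates it and maintains the actual matching $M$ as follows. An arriving edge is added to $M$ if $M$ covers neither endpoint and the edge is either a spoke or has just been added to $K$. The simulation never looks at $M$.

\begin{lemma}\label{lem:complete}
Suppose that at the end of the input there are numbers $y_u\ge0$ such that
\begin{description}
\item[C1] $\sum_u y_u\le\E|K|$;
\item[C2] $y_u+y_v\ge\gamma$ for every core edge $uv$;
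\item[C3] $\Pr[u\text{ and }v\text{ are free}]\ge\gamma-y_u-y_v$ for every spoke $uv$.
\end{description}
Then $\E|M|\ge\gamma\,\nu(G)$.
\end{lemma}

\begin{proof}
Call a spoke \emph{open} if both its endpoints are free at the end, and let $T$ be the set of targets of open spokes. We show that $|M|\ge|K|+|T|$ by assigning distinct edges of $M$ to the elements of $K$ and $T$.

An edge of $K\cap M$ is assigned to itself. Let $e\in K\setminus M$. When $e$ arrived, $M$ covered one of its endpoints $v$. The covering edge is a spoke, since the core edges of $M$ lie in the matching $K$. By Observation~\ref{obs:types}, $v$ is the target of this spoke. We assign the spoke to $e$.

Now let $uv$ be an open spoke with target $v$. The two earlier edges at $u$ are core edges outside $K$, so $M$ did not cover $u$ when $uv$ arrived. Hence $M$ covers $v$ from then on. Since $v$ is free, it is covered by a spoke, of which it is the target. We assign this spoke to $v$. The assigned spokes are distinct because their targets are distinct.

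Let $N$ be a maximum matching of $G$. The spokes in $N$ have distinct targets, so
\[
\E|M|\ \ge\ \sum_u y_u+\sum_{\text{spokes }uv\in N}\Pr[uv\text{ is open}]\ \ge\ \gamma|N|.\qedhere
\]
\end{proof}

\subsection{The Difficulty of Joins}

To give a core edge probability $x$, its endpoints must be free together with probability at least $x$. For roots and extensions, this is a condition on a single vertex. For joins, it is a condition on a correlation. For example, our algorithm may have to give probability about $0.183$ to a join whose endpoints are covered with probabilities $c$ and $c/2$. The union bound leaves only $1-3c/2\approx0.113$. If the join closes a triangle, then the union bound is tight, and this is the source of the gap found in~\cite{PS}. We will show that in bipartite graphs the endpoints behave at least as well as independent vertices.

\section{Algorithm Definition and Main Properties}

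Let $\phi:=(1+\sqrt5)/2$ and $b:=1-3c/2\approx0.1129$. Since $c=2/(5-\phi)$, we have
\begin{equation}\label{eq:id}
b+\phi\,\frac c2=c,\qquad \phi^2b=\frac c2,\qquad \frac c2-\frac{c}{2\phi}=b.
\end{equation}
The core algorithm keeps two deterministic numbers for each vertex $u$, a dual value $y_u$ and the probability $q_u$ that $u$ is free. Initially, $y_u=0$ and $q_u=1$.

\medskip
\noindent\textbf{Algorithm 1.} When a core edge $uv$ arrives, name its endpoints so that $y_u\ge y_v$.
\begin{enumerate}
\item Let $x:=c-y_u-y_v$, and let $\pi$ be the probability that $u$ and $v$ are both free.
\item If $x>0$ and both endpoints are free, add $uv$ to $K$ with probability $x/\pi$, using a fresh coin.
\item Decrease $q_u$ and $q_v$ by $x$. Then set $y_v:=\min\{c/2,\,q_u\}$ and $y_u:=c-y_v$.
\end{enumerate}
The number $\pi$ is determined by the input so far. The algorithm does not need to know the bipartition.

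We call a vertex \emph{fresh} if $y=0$ and $q=1$. We call it
\[
\text{\emph{low} if }\ b\le y\le c/2\ \text{ and }\ q\ge1-b-\phi y,\qquad
\text{\emph{high} if }\ c/2\le y\le c\ \text{ and }\ q\ge c-y.
\]

\begin{lemma}[Main Properties]\label{lem:main}
On bipartite graphs, Algorithm~1 always has $0\le x\le\pi$, and at all times the following properties hold.
\begin{description}
\item[P1] $\sum_u y_u=\E|K|$, and $q_u=\Pr[u\text{ is free}]$ for every vertex $u$.
\item[P2] $y_u+y_v\ge c$ for every core edge $uv$.
\item[P3] Vertices of core degree zero are fresh. Vertices of core degree one are low and satisfy $q=1-b-\phi y$. Vertices of core degree two are low or high.
\item[P4] $\Pr[u\text{ and }v\text{ are free}]\ge c-y_u-y_v$ whenever $u$ and $v$ are on opposite sides and $uv$ is not a core edge.
\end{description}
\end{lemma}

Properties P1, P2, and P4 give the three conditions of Lemma~\ref{lem:complete}, and we obtain our main theorem.

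\begin{theorem}\label{thm:bip}
For integral matchings in the edge arrival model, the completion of Algorithm~1 is $c$-competitive on bipartite graphs of maximum degree three.
\end{theorem}

We prove Lemma~\ref{lem:main} after two auxiliary lemmas.

\subsection{Independent Vertices}

\begin{lemma}\label{lem:product}
If each of $u$ and $v$ is fresh, low, or high, then $q_uq_v\ge c-y_u-y_v$.
\end{lemma}

\begin{proof}
A low vertex satisfies $q-(c-y)\ge c/2-y/\phi>0$. So all three kinds of vertices satisfy $q\ge c-y$, which settles the case of a fresh vertex. If both vertices are high, the right-hand side is at most zero.

Let $u$ be high and $v$ be low. Then $1-q_v\le b+\phi y_v\le\phi^2y_v$. Since $c-y_u\le c/2<\phi^{-2}$, we get
\[
q_uq_v\ge(c-y_u)-(c-y_u)(1-q_v)\ge c-y_u-y_v.
\]

If both vertices are low, it suffices to show that $(1-b-\phi y_u)(1-b-\phi y_v)\ge c-y_u-y_v$. Both sides are affine in each variable, so we only check $y_u,y_v\in\{b,c/2\}$. By~\eqref{eq:id}, the three resulting inequalities are
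\[
(1-c/2)^2\ge c-2b,\qquad (1-c/2)(1-c)\ge c/2-b,\qquad (1-c)^2\ge0.
\]
The first has sides $0.496\ldots$ and $0.365\ldots$, and the second has sides $0.287\ldots$ and $0.182\ldots$
\end{proof}

\subsection{Correlations in Bipartite Graphs}

A random vector is \emph{negatively associated}~\cite{JP} if $\Cov(f,g)\le0$ whenever $f$ and $g$ are nondecreasing functions of disjoint sets of its coordinates. We view the acceptance of an edge as moving a token across the bipartition. Roots and extensions then become random transpositions, as in the study of exclusion processes in~\cite{BBL}. The special case that we need has a direct proof.

\begin{lemma}\label{lem:corr}
Let $G$ be bipartite. Suppose that every core edge has an independent coin, whose bias depends only on the input, and that the edge enters $K$ exactly when its coin shows heads and its endpoints are free. If $u$ and $v$ are on opposite sides and $uv$ is not a join, then
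\[
\Pr[u\text{ and }v\text{ are free}]\ge\Pr[u\text{ is free}]\cdot\Pr[v\text{ is free}].
\]
\end{lemma}

\begin{proof}
Let $L$ and $R$ be the two sides. Put $X_w=1$ if $w\in L$ is free or $w\in R$ is not free, and put $X_w=0$ otherwise. The claim is equivalent to $\Cov(X_u,X_v)\le0$. If the coin of an edge $st$ with $s\in L$ and $t\in R$ shows heads, then the edge replaces $(X_s,X_t)$ by $(\min\{X_s,X_t\},\max\{X_s,X_t\})$.

Let $\widehat X$ be the vector obtained by skipping all joins. We show by induction that $\widehat X$ is negatively associated. Initially it is constant. Consider a root or an extension $st$, and let $z$ be the probability of heads. One endpoint has no earlier core edge, so either $\widehat X_s$ is identically one or $\widehat X_t$ is identically zero. In both cases, heads simply transposes the two coordinates. This can only decrease coordinate $s$ and only increase coordinate $t$.

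Let $f$ and $g$ be nondecreasing functions of disjoint sets of coordinates, evaluated at the old vector. Let $f'$ and $g'$ be their values after the transposition. Their covariance at the new vector equals
\[
(1-z)\Cov(f,g)+z\Cov(f',g')+z(1-z)(\E f'-\E f)(\E g'-\E g).
\]
The first two terms are nonpositive by induction. If one of the two sets contains neither $s$ nor $t$, the last term vanishes. Otherwise one set contains $s$ and the other contains $t$, so the two differences have opposite signs. This completes the induction.

By Observation~\ref{obs:types}, $X$ is obtained from $\widehat X$ by applying the pairwise disjoint joins at the end. Hence $\E[X_w\mid\widehat X]$ is a nondecreasing function of $\widehat X_w$ and, if $w$ lies on a join, of the coordinate of its other endpoint. Since $uv$ is not a join, these sets of coordinates are disjoint for $u$ and $v$. Moreover, $X_u$ and $X_v$ are independent given $\widehat X$, as they use different coins. Therefore $\Cov(X_u,X_v)\le0$.
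\end{proof}

\subsection{Proof of the Main Properties}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We use induction on the number of core edges. By Lemmas~\ref{lem:product} and~\ref{lem:corr}, P4 follows from P1 and P3. Let a core edge $uv$ arrive, and write primes for the updated values. We have $x\ge0$ by P3 and $x\le\pi$ by P4. So the edge enters $K$ with probability exactly $x$. Since $y'_u+y'_v=c=y_u+y_v+x$, P1 is preserved. It remains to check P3 and that no dual value decreases, which gives P2. For $u$, we always have $y'_u\ge c/2\ge y_u$.

\emph{Root.} Here $q'_u=q'_v=1-c>c/2$, so $y'_u=y'_v=c/2$. By~\eqref{eq:id}, both endpoints are low with $q'=1-b-\phi y'$.

For an extension or a join, $u$ has core degree one, and so
\[
q'_u=1-b-\phi y_u-(c-y_u-y_v)=\frac c2-\frac{y_u}{\phi}+y_v\ \ge\ b+y_v .
\]
Thus $y_v\le y'_v$ and $b\le y'_v\le c/2$. Also $q'_u\ge y'_v=c-y'_u$, so $u$ becomes high.

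\emph{Extension.} Here $y_v=0$ and $y'_v=c/2-y_u/\phi$. By~\eqref{eq:id}, $b+\phi y'_v=c-y_u=x=1-q'_v$, as required.

\emph{Join.} By symmetry, $q'_v=c/2-y_v/\phi+y_u\ge c/2$. If $y'_v=c/2$, then $v$ becomes high. Otherwise $y'_v=q'_u$, and using $\phi-1/\phi=1$ we get
\[
q'_v-(1-b-\phi y'_v)=y_v+\frac c2+\Bigl(b+\phi\frac c2\Bigr)-1=y_v-b\ge0.
\]
So $v$ is low.
\end{proof}

\section{Integral Matchings in General Graphs of Maximum Degree Three}

Lemma~\ref{lem:complete} also applies in the presence of odd cycles, although Lemma~\ref{lem:corr} does not.

\begin{theorem}\label{thm:gen}
For integral matchings in the edge arrival model, the best competitive ratio on graphs of maximum degree three is at least $4/7$ and at most $(15-\sqrt5)/22<0.58019$.
\end{theorem}

\begin{proof}[Proof of the lower bound]
We measure probabilities and dual values in units of $1/7$. The \emph{state} of a vertex is the pair $(y,\ell)$, where $\ell$ is the probability that $K$ covers it. The core algorithm gives each core edge the probability $x$ in Table~\ref{tab:sevenths}, using a fresh coin as in Algorithm~1. A vertex of core degree one is always in state $(2,4)$ or $(1,2)$, so the table covers all cases.

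\begin{table}[h]
\centering
\caption{The core algorithm for general graphs, in units of $1/7$.}\label{tab:sevenths}
\begin{tabular}{llcl}
\toprule
type&states before&$x$&states after\\
\midrule
root&$(0,0),(0,0)$&4&$(2,4),(2,4)$\\
extension&$(2,4),(0,0)$&2&$(3,6),(1,2)$\\
extension&$(1,2),(0,0)$&4&$(3,6),(2,4)$\\
join&$(2,4),(2,4)$&0&$(2,4),(2,4)$\\
join&$(1,2),(1,2)$&2&$(2,4),(2,4)$\\
join within one core component&$(2,4),(1,2)$&1&$(2,5),(2,3)$\\
join between two core components&$(2,4),(1,2)$&2&$(3,6),(2,4)$\\
\bottomrule
\end{tabular}
\end{table}

In the first six rows, either $x=0$ or $\ell_u+\ell_v+x\le7$, so the probability $x$ is attainable. In the last row, the endpoints are independent, and they are both free with probability $15/49\ge2/7$. Conditions C1 and C2 can be read from the table.

For C3, consider a spoke with source $u$ and target $v$. If $v$ has core degree zero, then C3 holds because every state satisfies $7-\ell\ge4-y$. Otherwise, $4-y_u-y_v$ is positive only if $y_u=2$ and $v$ is in state $(1,2)$, and then it equals one. If $\ell_u\le4$, the union bound suffices. If $\ell_u=5$, then $u$ lies on a cycle of the core, whereas $v$ has core degree one. So they are independent, and they are both free with probability $10/49\ge1/7$.
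\end{proof}

\begin{proof}[Proof of the upper bound]
We combine the triangle from~\cite{PS} with an unbounded path as in~\cite{BST}. Fix a $\gamma$-competitive algorithm. First $v_0v_1$ arrives and then $v_0s$. Let $x_1\ge\gamma$ and $x'$ be their acceptance probabilities.

One continuation consists of $sv_1$ and a pendant edge at $v_0$. Each of these can be accepted only if both earlier edges were rejected. Hence $x_1+x'+2(1-x_1-x')\ge2\gamma$, i.e.
\begin{equation}\label{eq:triangle}
x'\le2-2\gamma-x_1.
\end{equation}

For each $n\ge2$, another continuation consists of $v_1v_2,\dots,v_{n-1}v_n$, followed by pendant edges at $v_1,\dots,v_{n-2}$. The acceptance probability $x_i$ of $v_{i-1}v_i$ does not depend on $n$. The graph has a matching of size $n$, so
\[
x'+\sum_{i=1}^nx_i+\sum_{i=1}^{n-2}(1-x_i-x_{i+1})\ge\gamma n.
\]
With $a_i:=x_i-(1-\gamma)$, this reads $a_{n-1}+a_n-\sum_{i=2}^{n-1}a_i\ge4\gamma-2-x'$. We multiply by $\phi^{-n}$ and sum over $n\ge2$. The weights sum to one, and the series converge absolutely. For $i\ge2$, the coefficient of $a_i$ is $\phi^{-i}+\phi^{-i-1}-\sum_{n>i}\phi^{-n}=0$. Using~\eqref{eq:triangle}, we obtain
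\[
\phi^{-2}(x_1-1+\gamma)\ge4\gamma-2-x'\ge6\gamma-4+x_1.
\]
Since $x_1\ge\gamma$ and $\phi^{-2}<1$, it follows that $\phi^{-2}(2\gamma-1)\ge7\gamma-4$. This is equivalent to $\gamma\le(15-\sqrt5)/22$.
\end{proof}

\section{Algorithms for Vertex Arrivals}\label{sec:vertex}

Fix a degree bound $d$ and a target ratio $\gamma$. We use continuous functions $E_0\le E_1\le\dots\le E_d$ on $[0,\gamma]$, where
\[
E_0=0,\qquad E_{d-1}=1-\gamma,\qquad E_d(y)=1-y,
\]
and $E_k$ is nondecreasing for $k<d$. Each vertex $u$ has a load $\ell_u$ and a dual value $y_u\in[0,\gamma]$, both zero while $u$ is isolated. We maintain the invariant
\begin{equation}\label{eq:inv}
\ell_u\le y_u+E_{\deg(u)}(y_u),
\end{equation}
which implies $\ell_u\le1$.

Let $v$ arrive with $j\ge1$ neighbors. The algorithm chooses $g\in[0,\gamma]$ and puts $\theta:=\gamma-g$. A neighbor $u$ is \emph{active} if $y_u\le\theta$. For an active neighbor of degree $k$ before the arrival, let
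\[
\Delta_u:=\theta-y_u,\qquad R_u:=E_{k+1}(\theta)-E_k(y_u)\ge0.
\]
Note that $R_u=g$ if $k=d-1$. Sums over $u$ below range over the active neighbors.

The algorithm chooses numbers $\sigma_u$ and gives the edge $uv$ the value $\Delta_u+\sigma_u$ for each active $u$. The other new edges get zero. It then sets $y_v:=g$, and $y_u:=\theta$ for each active $u$.

\begin{lemma}\label{lem:threshold}
The algorithm is feasible and $\gamma$-competitive if in every step
\begin{equation}\label{eq:step}
\sum_u\Delta_u\le E_j(g),\qquad 0\le\sigma_u\le R_u,\qquad \sum_u\sigma_u=g.
\end{equation}
\end{lemma}

\begin{proof}
The load of $v$ is $g+\sum_u\Delta_u$, so~\eqref{eq:inv} holds at $v$. For an active neighbor, $\ell_u-y_u$ grows by $\sigma_u\le R_u$, so~\eqref{eq:inv} is preserved. For the other neighbors, it is preserved because $E_k\le E_{k+1}$. The total edge value and the total dual value both grow by $g+\sum_u\Delta_u$. Dual values never decrease, and every edge $uv$ satisfies $y_u+y_v\ge\gamma$ after its arrival. Hence the total value is at least $\gamma\,\nu(G)$.
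\end{proof}

\subsection{Integral Matchings for Maximum Degree Three}

\begin{theorem}\label{thm:v3}
For integral matchings in the vertex arrival model, there is a $c$-competitive algorithm on all graphs of maximum degree three.
\end{theorem}

We take $d=3$, $\gamma=c$, and $E_1(y):=\min\{b+y/\phi,\ c/2\}$. Write $q_u:=1-\ell_u$. By~\eqref{eq:inv}, each neighbor $u$ of an arriving vertex satisfies $q_u\ge c-y_u$, with strict inequality unless $u$ has degree two. Define $z_u:=\Delta_u/(q_u-g)\le1$ if $\Delta_u>0$, and $z_u:=0$ otherwise. We defer the proof of the next lemma to Appendix~\ref{app:three}.

\begin{lemma}\label{lem:room3}
For every $g\in[0,c]$, the following statements hold.
\begin{enumerate}
\item Every active neighbor satisfies $R_u\ge gz_u$.
\item If $j\le2$ and $\sum_u\Delta_u=E_j(g)$, then $\sum_uR_u\ge g$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:v3}]
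Choose the least $g\in[0,c]$ such that $\sum_uz_u\le1$ and, if $j\le2$, also $\sum_u\Delta_u\le E_j(g)$. It exists because both conditions hold at $g=c$ and both sums are nonincreasing and right-continuous in $g$. For $j=3$, we have $\sum_u\Delta_u\le(1-g)\sum_uz_u\le E_3(g)$. So the first condition in~\eqref{eq:step} holds for every $j$.

If $g=0$, put $\sigma_u:=0$. If $g>0$, then by minimality one of three cases occurs:
\begin{itemize}
\item $\sum_uz_u=1$;
\item $j\le2$ and $\sum_u\Delta_u=E_j(g)$;
\item some $z_u$ is discontinuous at $g$.
\end{itemize}
In the first two cases, Lemma~\ref{lem:room3} gives $\sum_uR_u\ge g$. In the third case, $q_u=c-y_u=g$, so $u$ is an active neighbor of degree two and $R_u=g$. Since also $\sum_ugz_u\le g$, in all cases we can choose $\sigma_u\in[gz_u,R_u]$ with $\sum_u\sigma_u=g$. Thus~\eqref{eq:step} holds.

We claim that
\begin{equation}\label{eq:one}
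\sum_u\frac{\Delta_u+\sigma_u}{q_u}\le1,
\end{equation}
where terms with numerator zero are omitted. For $g=0$, the sum equals $\sum_uz_u$. For $g>0$, we have $g\Delta_u=gz_u(q_u-g)\le\sigma_u(q_u-g)$, so each term is at most $\sigma_u/g$. This proves~\eqref{eq:one}.

The integral algorithm samples at most one neighbor of $v$, independently of the past, choosing $u$ with probability $(\Delta_u+\sigma_u)/q_u$. It accepts $uv$ if $u$ is unmatched. By induction, $u$ is unmatched with probability $q_u$. So every edge is accepted with probability equal to its fractional value, and Lemma~\ref{lem:threshold} applies.
\end{proof}

\subsection{Fractional Matchings for Maximum Degree Four}

\begin{theorem}\label{thm:v4}
For fractional matchings in the vertex arrival model, there is a $0.56$-competitive algorithm on all graphs of maximum degree four.
\end{theorem}

We take $d=4$, $\gamma=0.56$, and
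\[
E_1(y):=\min\{0.09+0.84y,\ 0.32\},\qquad E_2(y):=\min\{0.18+0.55y,\ 0.44\}.
\]
Then $E_1\le E_2\le E_3=0.44\le E_4$ on $[0,\gamma]$. The next lemma is proved in Appendix~\ref{app:four}.

\begin{lemma}\label{lem:room4}
If $\sum_u\Delta_u=E_j(g)$, then $\sum_uR_u\ge g$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:v4}]
Choose the least $g\in[0,\gamma]$ with $\sum_u\Delta_u\le E_j(g)$. This inequality holds at $g=\gamma$, and both sides are continuous in $g$. If $g=0$, put $\sigma_u:=0$. Otherwise equality holds, and Lemma~\ref{lem:room4} allows us to choose $\sigma$ satisfying~\eqref{eq:step}.
\end{proof}

\section{Upper Bound for Edge Arrivals for Maximum Degree Four}

We first answer the third question from the introduction, using the standard bipartite double cover.

\begin{lemma}\label{lem:cover}
For every degree bound $d$ and in each arrival model, the best fractional competitive ratios on bipartite graphs and on general graphs are equal.
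\end{lemma}

\begin{proof}
Given $G$, build a bipartite graph $H$ with two copies $u'$, $u''$ of every vertex and two copies $u'v''$, $u''v'$ of every edge. It has the same maximum degree, it can be revealed online in the same model, and $\nu(H)\ge2\nu(G)$. Run a $\gamma$-competitive algorithm on $H$, and give each edge of $G$ the average value of its two copies. The load of a vertex is the average load of its copies, and the total value is at least $\gamma\,\nu(H)/2\ge\gamma\,\nu(G)$.
\end{proof}

\begin{theorem}\label{thm:e4}
For fractional matchings in the edge arrival model, no algorithm has a competitive ratio larger than $208/373$ on bipartite graphs of maximum degree four.
\end{theorem}

By Lemma~\ref{lem:cover}, we may fix an algorithm that is $\gamma$-competitive on all graphs of maximum degree four. We may take it to be deterministic by passing to expected values, so the adversary can choose edges adaptively.

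Call a pair $(m,B)$ with $m>0$ \emph{$k$-forcible} if there is a positive integer $n_0$ with the following property. Take any input, and let $S$ be an independent set of vertices of degree at most $k$ whose size is a multiple of $n_0$. Then the adversary can add edges among $S$ and new vertices, keeping the maximum degree at most four, so that the added edges contain a matching $N$ with
\[
\gamma|N|-X\ \ge\ \sum_{u\in S}\frac{\ell_u-B}{m}.
\]
Here $\ell_u$ is the load before the additions, and $X$ is the total value given to the added edges. We call $\gamma|N|-X$ the \emph{gain} of the adversary.

\begin{lemma}\label{lem:force}
The following rules hold.
\begin{description}
\item[F1] The pair $(1,1-\gamma)$ is $3$-forcible.
\item[F2] Let $(m,B)$ be $(k+1)$-forcible, let $(m',B')$ be $1$-forcible, and let $1/m+1/m'\ge1$. Then $(m'',B'')$ is $k$-forcible, where
\[
m''=1+\frac{m}{m'},\qquad B''=B+\frac{m}{m'}B'-\gamma(m''-m).
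\]
\item[F3] If $(m,B)$ is $2$-forcible and $m\le2$, then $\bigl(2,\ B-\gamma(1-m/2)\bigr)$ is $1$-forcible.
\item[F4] If $(m,B)$ is $1$-forcible and $m\le2$, then $B\ge\gamma(1-m/2)$.
\end{description}
\end{lemma}

\begin{proof}
For F1, attach a pendant edge to each $u\in S$. It receives a value of at most $1-\ell_u$.

The other rules follow from one construction. Let $S$ and $S'$ be disjoint sets of the same size $n$, with $S\cup S'$ independent. Add a perfect matching between them, and let $Y$ be the total value it receives. Suppose that $(m,B)$ and $(m',B')$ are forcible for the degree bounds that now hold on $S$ and $S'$, that $n$ is a multiple of both associated integers, and that $\mu:=1/m+1/m'\ge1$. Write $\ell(S)$ and $\ell(S')$ for the total loads before the matching was added.

The adversary has two options. It can stop and gain $\gamma n-Y$. Or it can run the two strategies in turn, on $S$ and on $S'$. These strategies touch disjoint sets of vertices, so their matchings can be combined, and the gain is at least
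\[
\frac{\ell(S)+Y-nB}{m}+\frac{\ell(S')+Y-nB'}{m'}-Y.
\]
Average the two options with weights $1-1/\mu$ and $1/\mu$. The variable $Y$ cancels, so the better option gains at least
\[
\Bigl(1-\frac1\mu\Bigr)\gamma n+\frac1\mu\Bigl(\frac{\ell(S)-nB}{m}+\frac{\ell(S')-nB'}{m'}\Bigr).
\]
For F2, let $S'$ consist of new vertices. For F3, split the given set into two halves $S$ and $S'$, and use $(m,B)$ on both. For F4, start from the empty input, let both sets consist of new vertices, and use $(m,B)$ on both. The gain is then at least $n(\gamma(1-m/2)-B)$, and it cannot be positive because the algorithm is $\gamma$-competitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:e4}]
The pair in F1 is also $2$-forcible. So by F3, some pair $P=(2,B)$ is $1$-forcible. From any such pair we derive the following pairs, where $I:=(1,1-\gamma)$.
\[
\begin{array}{lll}
Q=\bigl(\tfrac32,\ 1-\tfrac32\gamma+\tfrac12B\bigr)&\text{is $2$-forcible}&\text{by F2 for }I,P;\\[3pt]
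T=\bigl(\tfrac74,\ 1-\tfrac74\gamma+\tfrac54B\bigr)&\text{is $1$-forcible}&\text{by F2 for }Q,P;\\[3pt]
U=\bigl(\tfrac{13}7,\ \tfrac{13}7-\tfrac{47}{14}\gamma+\tfrac{11}7B\bigr)&\text{is $1$-forcible}&\text{by F2 for }Q,T;\\[3pt]
W=\bigl(\tfrac{20}{13},\ 2-\tfrac{87}{26}\gamma+\tfrac{11}{13}B\bigr)&\text{is $2$-forcible}&\text{by F2 for }I,U;\\[3pt]
P'=\bigl(2,\ 2-\tfrac{93}{26}\gamma+\tfrac{11}{13}B\bigr)&\text{is $1$-forcible}&\text{by F3 for }W.
\end{array}
\]
All first coordinates are at most two, so the hypotheses of the rules hold. Applying F4 to $U$ gives
\[
13-24\gamma+11B\ge0.
\]
We can repeat the derivation with $P'$ in place of $P$. Since $11/13<1$, the resulting values of $B$ converge to $13-93\gamma/4$. In the limit, the last inequality becomes $156-1119\gamma/4\ge0$, i.e.\ $\gamma\le208/373$.
\end{proof}

The fractional ratios in the two models agree for maximum degree at most three~\cite{BST,PS}. Since $208/373<0.56$, Theorems~\ref{thm:v4} and~\ref{thm:e4} answer the second question.

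\begin{corollary}
The smallest degree bound at which edge arrivals and vertex arrivals have different best fractional ratios is four, both for bipartite and for general graphs.
\end{corollary}

For integral matchings in general graphs, Theorems~\ref{thm:gen} and~\ref{thm:v3} show that the models already differ at degree three.

\section{Open Questions}

One entry of Table~\ref{tab:results} remains undetermined. Is $(15-\sqrt5)/22$ the best integral ratio for edge arrivals in general graphs of maximum degree three? An algorithm attaining it would have to treat the two ends of a root asymmetrically, since~\eqref{eq:triangle} limits the first extension to less than $\gamma/2$ when $\gamma>4/7$.

Do integral and fractional algorithms have the same best ratio on bipartite graphs for every degree bound? Our correlation argument uses the fact that a join is the last core edge at its endpoints, and we do not know how to replace this at larger degrees. The corresponding question for vertex arrivals without a degree bound is whether integral algorithms can attain the ratio of~\cite{WW,Tang}. Our results do not settle it.

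\appendix

\section{Proof of Lemma~\ref{lem:room3}}\label{app:three}

By~\eqref{eq:id}, the two expressions defining $E_1$ agree at $y=c/2$. For an active neighbor $u$ of degree zero, one, or two, we have respectively
\[
R_u=E_1(\theta),\qquad R_u=\max\{c/2-y_u/\phi,\ b\},\qquad R_u=g.
\]

\paragraph{Part 1.} We may assume that $\Delta_u>0$. For degree two, the claim follows from $z_u\le1$.

For degree one, put $h:=c-y_u$ and $R:=R_u$. Then $q_u\ge h+R$ by~\eqref{eq:inv}. Moreover, $h\le3R$. Indeed, for $y_u\le c/2$ this follows from $(3/\phi-1)y_u\le c/2$, and for $y_u\ge c/2$ it follows from $c/2=\phi^2b<3b$. Hence
\[
g(h+R-g)\le(h+R)^2/4\le R(h+R).
\]
Rearranging gives $g(h-g)\le R(h+R-g)$. Therefore $gz_u\le g(h-g)/(h+R-g)\le R$.

For degree zero, $z_u=\theta/(1-c+\theta)$. If $\theta\ge c/2$, then $R_u=c/2\ge g$. Otherwise $R_u=b+\theta/\phi$, and
\[
R_u(1-c+\theta)-g\theta\ \ge\ (0.11+0.6\theta)(0.4+\theta)-(0.6-\theta)\theta\ =\ 1.6\theta^2-0.25\theta+0.044\ >\ 0.
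\]

\paragraph{Part 2.} There is an active neighbor, since $E_j(g)>0$. A single active neighbor already has $R_u\ge g$ if it has degree two, or if it has degree zero and $\theta\ge c/2$. We assume that neither case occurs.

Suppose that $u$ is the only active neighbor. Then $E_1(g)\le\Delta_u\le\theta$, which forces $g\le c/2\le\theta$. So $u$ has degree one, and
\[
y_u\le c-g-(b+g/\phi)=\phi(c/2-g).
\]
Thus $R_u\ge c/2-y_u/\phi\ge g$.

Suppose that there are two active neighbors $u$ and $w$. Then $\Delta_u+\Delta_w=1-c$, so $y_u+y_w=2\theta-(1-c)$. If both have degree one, then
\[
R_u+R_w\ge c-\frac{3c-1}{\phi}+\frac{2g}{\phi}\ge g.
\]
Otherwise, say $w$ has degree zero, and so $\theta<c/2$. Since $\theta\ge(1-c)/2$, we have $g<0.39$ and $R_w>0.23$. If $u$ also has degree zero, then $R_u=R_w$. If $u$ has degree one, then $y_u<2c-1$, and so $R_u>0.18$. In both cases, $R_u+R_w>g$. \qed

\section{Proof of Lemma~\ref{lem:room4}}\label{app:four}

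Let $i$ be the number of active neighbors and let $D:=\sum_u\Delta_u$. Then $1\le i\le j$ and $E_i(g)\le D\le i\theta$. If $i=1$ and $0.09+0.84g>0.32$, then $\theta<0.32=E_1(g)$, which is impossible. If $i=2$ and $0.18+0.55g>0.44$, then $2\theta<0.44=E_2(g)$, which is also impossible. This gives the lower bounds on $D$ in Table~\ref{tab:four}.

A single active neighbor $u$ already has $R_u\ge g$ in each of the following cases:
\begin{itemize}
\item $u$ has degree three, so that $R_u=g$;
\item $u$ has degree one and $E_2(\theta)=0.44$, so that $g<0.09$ and $R_u\ge0.12$;
\item $u$ has degree zero and $E_1(\theta)=0.32$, so that $g<0.29$ and $R_u=0.32$.
\end{itemize}
Assume that none of these occurs. An active neighbor of degree one satisfies
\begin{equation}\label{eq:r1}
R_u\ge0.18+0.55\theta-0.09-0.84(\theta-\Delta_u)=0.84\Delta_u+0.29g-0.0724.
\end{equation}
The same lower bound holds for degree zero, where $R_u=0.09+0.84\Delta_u$. An active neighbor of degree two satisfies
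\begin{equation}\label{eq:r2}
R_u\ge0.44-0.18-0.55(\theta-\Delta_u)=0.55\Delta_u+0.55g-0.048.
\end{equation}

If no active neighbor has degree two, then summing~\eqref{eq:r1} gives
\[
\sum_uR_u\ge A:=0.84D+i(0.29g-0.0724).
\]
Otherwise, note that $R_u\ge0$, so the right-hand side of~\eqref{eq:r1} remains a lower bound after multiplication by $55/84$. Thus every active neighbor satisfies $R_u\ge0.55\Delta_u+0.18g-0.048$. Using~\eqref{eq:r2} for one neighbor of degree two, we get
\[
\sum_uR_u\ge A':=0.55D+0.37g+i(0.18g-0.048).
\]
Table~\ref{tab:four} lists the resulting lower bounds on $A$ and $A'$. Each is at least $g$ for $0\le g\le0.56$. \qed

\begin{table}[h]
\centering
\caption{Lower bounds in the proof of Lemma~\ref{lem:room4}.}\label{tab:four}
\begin{tabular}{clll}
\toprule
$i$&$D$&$A$&$A'$\\
\midrule
1&$0.09+0.84g$&$0.0032+0.9956g$&$0.0015+1.012g$\\
2&$0.18+0.55g$&$0.0064+1.042g$&$0.003+1.0325g$\\
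3&$0.44$&$0.1524+0.87g$&$0.098+0.91g$\\
4&$0.44$&$0.08+1.16g$&$0.05+1.09g$\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
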